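\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\vG}{\varGamma}
\newcommand{\vL}{\varLambda}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
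\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\es}{\varnothing}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title[Power-free points: Orbit equivalence and crossed products]
{Power-free points in number fields:\\[2mm]
Rigidity, orbit equivalence and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Number-theoretic shift spaces, Orbit equivalence, Crossed
products, Ordered groups}
\subjclass[2020]{37B10, 37A20, 46L55, 11R04}

\begin{abstract}
The shift space of the $k$-free integers in an arbitrary number field $K$
is shown to determine $K$ and $k$ already through its topological orbit
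equivalence class, and also through the stable isomorphism class of its
crossed product $C^*$-algebra. Both results follow from the rigidity of the
ordered group of pattern frequencies, whose automorphism group we identify
with $\cO_K^{\times}\rtimes\Aut(K)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dynamical systems can be compared at several levels of precision. A
conjugacy respects the group action, an orbit equivalence only respects the
partition of the space into orbits, and an isomorphism of crossed product
$C^*$-algebras need not come from a map between the spaces at all. For
actions of $\ZZ^n$, much is usually lost at the coarser levels. All free
ergodic probability-preserving actions are measurably orbit equivalent
\cite{OW}, and every minimal action on a Cantor set is topologically orbit
equivalent to an action of $\ZZ$ \cite{GMPS}, so that not even $n$ survives.

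Here, we consider a family of number-theoretic systems that behave in the
opposite way. Let $K$ be a number field with ring of integers $\cO_K$, and
let $k\geqslant 2$. An element of $\cO_K$ is $k$-free if it does not lie in
the $k$-th power of any prime ideal. The closure of the translation orbit of
the set $V_{K,k}$ of these elements is a subshift $\XX_{K,k}$ of
$\{0,1\}^{\cO_K}$. It generalises the square-free shift and is a close
relative of the shift of visible lattice points; see \cite{BMP,PH,CV} for
background.

The symmetries of these systems are well understood. After work of Mentzen
\cite{Mentzen} in one dimension and a number of examples in \cite{BBHLN},
Baake, Bustos and Nickel \cite[Thms.~3.11, 3.15 and 4.4]{BBN} proved for all
quadratic fields that the linear stabiliser of $V_{K,k}$ is
$\cO_K^{\times}\rtimes\Aut(K)$, and that the topological normaliser of
$\XX_{K,k}$ is generated by this group and the translations. They then used
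the normaliser and the entropy to separate some of the shifts, and treated
cyclotomic fields in \cite{BBN2}. The strongest results known to us are due
to Gundlach and Kl\"uners \cite[Thms.~1.1--1.4]{GK}. They extended both
theorems to all number fields, and showed that $\XX_{L,\ell}$ is conjugate
to $\XX_{K,k}$, or a factor of it, only if $K\simeq L$ and $k=\ell$. All
maps between shift spaces in these works intertwine the group actions, and
are thus given by sliding block codes.

Our aim is to remove this assumption from the classification and from the
description of the symmetries. We prove that $K\simeq L$ and $k=\ell$ as
soon as some homeomorphism from $\XX_{K,k}$ to $\XX_{L,\ell}$ sends orbits
onto orbits, with no regularity imposed on the orbit cocycles. The same
conclusion holds if $C(\XX_{K,k})\rtimes\cO_K$ and
$C(\XX_{L,\ell})\rtimes\cO_L$ are stably isomorphic, or merely have
isomorphic ordered $K_0$-groups (Theorem~\ref{thm:class}). Moreover, every
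orbit equivalence of $\XX_{K,k}$ with itself acts on all invariant measures,
and on all finite configurations up to translation, as one element of
$\cO_K^{\times}\rtimes\Aut(K)$ (Theorem~\ref{thm:sym}). The normaliser
theorems of \cite{BBN,BBN2,GK} are then recovered in a few lines. We also
show that `finite' cannot be omitted here, and that `homeomorphism' cannot
be weakened to `Borel isomorphism'.

Rigidity for orbit equivalences with \emph{continuous} cocycles is known for
full shifts and related systems \cite{Li,CJ}, where it is obtained by
trivialising the cocycles. This tool is not available in our setting. Number
fields have also been reconstructed from other crossed products, notably by
Bruce and Takeishi \cite{BT} for the multiplicative group acting on the
finite adeles. In contrast, our systems only involve the additive group of
$\cO_K$.

We work with the ordered group of integer-valued continuous functions modulo
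those of integral zero for every invariant measure. It was introduced by
Giordano, Putnam and Skau \cite{GPS} to classify minimal systems up to orbit
equivalence. In our case, its elements can be viewed as integer combinations
of pattern counts. The main observation is that such a combination never
decreases under the addition of a point precisely when its integral is
maximised by a measure of full support. The second property can be read off
from the ordered group. The first one encodes the inclusion order of finite
patterns, and this order in turn determines the lattice and the sieve.

The paper is organised as follows. Section~\ref{sec:shift} introduces a class
of $\cB$-free lattice systems that contains all $k$-free shifts.
Section~\ref{sec:freq} describes their ordered groups, and
Section~\ref{sec:rigid} determines all isomorphisms between them. This is
applied to orbit equivalence in Section~\ref{sec:orbit} and to crossed
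products in Section~\ref{sec:cross}, before we return to number fields in
Section~\ref{sec:fields}.

\section{The subshift of admissible sets}\label{sec:shift}

Let $G$ be a free Abelian group of finite rank $n\geqslant 1$. We fix a
basis, measure distances with the corresponding maximum norm, and write
$C_r=\{g\in G: |g|\leqslant r\}$. Subsets of $G$ are identified with
elements of the compact space $\{0,1\}^G$, on which $G$ acts by translation.

\begin{definition}\label{def:regular}
A family $\cB=\{\vG_i : i\in\NN\}$ of subgroups of finite index
$b_i=[G:\vG_i]$ is called \emph{regular} if
\begin{enumerate}\itemsep=2pt
\item[(B1)] the map $G\longrightarrow\prod_{i\leqslant m}G/\vG_i$ is onto
for every $m$;
\item[(B2)] $b_i\geqslant 4$ for all $i$, and $\sum_i 1/b_i<\infty$;
\item[(B3)] each non-zero element of $G$ lies in only finitely many $\vG_i$.
\end{enumerate}
A set $S\subseteq G$ is \emph{admissible} if it misses at least one coset of
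each $\vG_i$. The subshift of all admissible sets is denoted by $\XX_{\cB}$.
\end{definition}

For $k\geqslant 2$, the powers $\fp^k$ of the non-zero prime ideals of
$\cO_K$ form a regular family $\cB_{K,k}$ in $G=\cO_K$. We use the following
description from \cite[Thm.~5.3]{BBHLN}; see also \cite{GK}.

\begin{fact}\label{fact:adm}
The orbit closure $\XX_{K,k}$ of $V_{K,k}$ is the shift of admissible sets
for $\cB_{K,k}$. \qed
\end{fact}

Likewise, for $nk\geqslant 2$, the lattices $p^k\ZZ^n$ with $p$ prime form a
regular family. It gives the shift of $k$-free lattice points \cite{PH},
which are the visible points when $k=1$.

From now on, $\cB$ is regular and $\XX=\XX_{\cB}$. Subsets of admissible sets
are admissible, so the finite sets are dense in $\XX$. By (B2), every set
with at most three points is admissible. Let $\vL_m$ be the intersection of
the finitely many $\vG_i$ with $b_i\leqslant m$, read as $G$ if there are
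none. Counting cosets gives the following observation.

\begin{fact}\label{fact:add}
If $S$ is admissible with fewer than $m$ points, $y\in S$ and
$g\in y+\vL_m$, then $S\cup\{g\}$ is admissible. \qed
\end{fact}

\begin{lemma}\label{lem:basic}
The empty set is the only element of\/ $\XX$ with a finite orbit. Further,
given $S_1,\dots,S_m\in\XX$, there is a finite admissible set $F\ni 0$ that
is contained in none of them.
\end{lemma}

\begin{proof}
A non-empty set with finite orbit contains a coset of a subgroup $P$ of
finite index. By (B1), we have
$\prod_{i\leqslant j}[G:P+\vG_i]\leqslant[G:P]$ for all $j$. So $P+\vG_i=G$
for some $i$, and the set is not admissible.

For the second claim, pick $i$ with $b_i>m+1$. By (B1), there is an
$x_j\in\vL_{m+1}$ in a coset of $\vG_i$ that $S_j$ misses. Then,
$F=\{0,x_1,\dots,x_m\}$ is admissible by Fact~\ref{fact:add}.
\end{proof}

For a finite set $F$, put $[F]=\{S\in\XX: F\subseteq S\}$. Choose a coset
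$\omega_i$ of each $\vG_i$, uniformly and independently. The law $\nu$ of
the random set $G\setminus\bigcup_i\omega_i$ is an invariant probability
measure on $\XX$, known as the \emph{Mirsky measure}. It satisfies
\begin{equation}\label{eq:mirsky}
  \nu[F]\,=\,\prod_i\Bigl(1-\frac{|F\bmod\vG_i|}{b_i}\Bigr),
\end{equation}
which is positive for every finite admissible $F$.

\begin{lemma}\label{lem:support}
The measure $\nu$ has full support in $\XX$.
\end{lemma}

\begin{proof}
Let $F$ and $E$ be disjoint finite sets, with $F$ admissible. By (B3), there
are distinct indices $i(x)$, for $x\in E$, such that $x+\vG_{i(x)}$ misses
$F$. With positive probability, $\omega_{i(x)}=x+\vG_{i(x)}$ for all
$x\in E$, while all other $\omega_i$ miss $F$. The random set then contains
$F$ and avoids $E$.
\end{proof}

\section{Pattern frequencies}\label{sec:freq}

Let $\cM(\XX)$ be the cone of finite invariant Borel measures on $\XX$. A
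continuous function $f$ on $\XX$ defines the function
$\widehat{f}(\mu)=\int f\dd\mu$ on $\cM(\XX)$.

\begin{definition}
The \emph{frequency group} of $\XX$ is
$D(\XX)=\{\widehat{f}: f\in C(\XX,\ZZ)\}$, equipped with the pointwise order
of functions on $\cM(\XX)$. We write $\one$ for the element
$\mu\mapsto\mu(\XX)$, and $D_0(\XX)$ for the subgroup of elements that vanish
at the Dirac measure $\delta_{\es}$.
\end{definition}

A \emph{shape} is a translation class of non-empty finite admissible sets. We
denote shapes by their representatives, and the set of all shapes by
$\cP(\XX)$. It is partially ordered by $F\preccurlyeq S$, which means that
$S$ contains a translate of $F$. For a shape $F$, we set
\[
  N_F(\mu)\,=\,\mu[F]\qquad\text{and}\qquad
  N_F(S)\,=\,|\{g\in G: F+g\subseteq S\}|,
\]
where $\mu\in\cM(\XX)$ and $S$ is any finite subset of $G$. Every formal
finite sum $\Phi=\sum_F c_F N_F$ with real coefficients can thus be evaluated
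on measures and on finite sets. We say that $\Phi$ has \emph{range} $r$ if
$c_F=0$ whenever $\diam F>r$. In this case, $\Phi$ is additive on unions of
finite sets whose mutual distances exceed $r$. For a non-empty finite
admissible set $Q$, we also need the clopen sets
\[
  U_{Q,R}\,=\,\{S\in\XX: S\cap(Q+C_R)=Q\}.
\]

\begin{lemma}\label{lem:surgery}
Let $\Phi=\sum_F c_FN_F$ have range $r$, and let $\mu\in\cM(\XX)$. Then,
\begin{equation}\label{eq:average}
  \Phi(\mu)\,=\,\lim_{N\to\infty}\frac{1}{|C_N|}\int\Phi(S\cap C_N)\dd\mu(S).
\end{equation}
Moreover, let $Q\in\cP(\XX)$, $Q'\subseteq Q$ and
$R\geqslant\max(r,\diam Q)$. Then, there are $\mu',\mu''\in\cM(\XX)$ of the
same total mass as $\mu$ with
\begin{equation}\label{eq:surgery}
  \Phi(\mu')=\Phi(\mu)-\mu(U_{Q,R})\bigl(\Phi(Q)-\Phi(Q')\bigr)
  \quad\text{and}\quad \Phi(\mu'')=\mu(U_{Q,R})\,\Phi(Q).
\end{equation}
\end{lemma}

\begin{proof}
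The integral of $N_F(S\cap C_N)$ equals $\mu[F]\,N_F(C_N)$, which gives
\eqref{eq:average}.

Call $g+Q$ an \emph{isolated copy} in $S$ if $S-g\in U_{Q,R}$. Any subset of
$S$ of diameter at most $R$ that meets an isolated copy is contained in it.
In particular, distinct isolated copies are disjoint. Let $\kappa'$ replace
each isolated copy $g+Q$ by $g+Q'$, and let $\kappa''$ delete all points
outside the isolated copies. Both maps only remove points, so they are
continuous equivariant maps of $\XX$ into itself. If $\diam F\leqslant r$, we
have
\[
  1_{[F]}(S)-1_{[F]}(\kappa'S)=\!\!\sum_{\substack{g:\,F\subseteq g+Q\\
  F\not\subseteq g+Q'}}\!\! 1_{U_{Q,R}}(S-g)
  \quad\text{and}\quad
  1_{[F]}(\kappa''S)=\!\!\sum_{g:\,F\subseteq g+Q}\!\! 1_{U_{Q,R}}(S-g).
\]
Integration gives \eqref{eq:surgery} for $\mu'=\kappa'_*\mu$ and
$\mu''=\kappa''_*\mu$.
\end{proof}

By \eqref{eq:average}, and by \eqref{eq:surgery} with $\mu=\nu$, we get
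\begin{equation}\label{eq:order}
  \Phi\geqslant 0\text{ on }\cM(\XX)\quad\Longleftrightarrow\quad
  \Phi(S)\geqslant 0\text{ for all }S\in\cP(\XX).
\end{equation}
The matrix $\bigl(N_F(S)\bigr)_{F,S}$ is unitriangular with respect to
$\preccurlyeq$. Hence, the functions $N_F$ on $\cM(\XX)$ are linearly
independent over $\RR$, and we need not distinguish them from the formal
symbols. Next, a locally constant function $f$ is a finite sum
$f(\es)+\sum_{F\ne\es}a_F1_{[F]}$ over admissible sets $F$, with the
coefficients $a_F=\sum_{T\subseteq F}(-1)^{|F\setminus T|}f(T)$. Consequently,
\[
  D(\XX)\,=\,\ZZ\one\oplus D_0(\XX)\qquad\text{and}\qquad
  D_0(\XX)\,=\bigoplus_{F\in\cP(\XX)}\ZZ N_F ,
\]
and $\Phi=\widehat{f}-f(\es)\one$ takes the values
\begin{equation}\label{eq:sum}
  \Phi(S)\,=\,\sum_{g\in G}\bigl(f(S-g)-f(\es)\bigr)
  \qquad\text{for } S\in\cP(\XX).
\end{equation}

\begin{definition}
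An element $\Phi\in D_0(\XX)\otimes\RR$ is \emph{monotone} if
$\Phi(S')\leqslant\Phi(S)$ holds for all finite admissible sets
$S'\subseteq S$, including $S'=\es$. A measure $\mu\in\cM(\XX)$ is
\emph{faithful} if $\Phi(\mu)>0$ for all $\Phi\in D_0(\XX)$ with
$\Phi\geqslant 0$ and $\Phi\ne 0$.
\end{definition}

Each $N_F$ is monotone, and monotone elements are non-negative.

\begin{lemma}\label{lem:faithful}
A measure $\mu$ is faithful if and only if $\mu(U_{Q,R})>0$ for all $Q$ and
$R$. In particular, $\nu$ is faithful.
\end{lemma}

\begin{proof}
The indicator of $U_{Q,R}$ defines a non-negative element of $D_0(\XX)$,
which is non-zero by Lemma~\ref{lem:support}. This gives one direction.
Conversely, if $0\ne\Phi\geqslant 0$, there is a shape $Q$ with $\Phi(Q)>0$.
Now, \eqref{eq:surgery} with $Q'=\es$ gives
$\Phi(\mu)\geqslant\mu(U_{Q,R})\Phi(Q)>0$.
\end{proof}

The next result is the key to our approach. Its first implication reflects
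the principle that invariant measures arise from the Mirsky measure by
deleting points, which was established in one dimension in \cite{KLW}. We
give a direct proof of what we need.

\begin{prop}\label{prop:mono}
For $\Phi\in D_0(\XX)\otimes\RR$, the following statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item $\Phi$ is monotone.
\item $\Phi(\mu)\leqslant\Phi(\nu)$ for all invariant probability measures
$\mu$.
\item The maximum of $\Phi$ over the invariant probability measures is
attained at a faithful measure.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), let $\Phi=\sum_Fc_FN_F$ have range $r$, and take $m$ so large
that $b_i>|C_r|$ for all $i>m$. Each $S\in\XX$ is contained in one of the
finitely many periodic sets $P=G\setminus\bigcup_{i\leqslant m}\omega_i$,
with $\omega_i$ a coset of $\vG_i$. If $T\subseteq P$ is finite and $x\in T$,
the set $T_x=T\cap(x+C_r)$ is admissible, so
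\[
  \Phi(T)-\Phi(T\setminus\{x\})\,=\,\Phi(T_x)-\Phi(T_x\setminus\{x\})
  \,\geqslant\,0 .
\]
It follows that $\Phi(S\cap C_N)\leqslant\Phi(P\cap C_N)$. By (B1), for each
of the sets $P$, we have
\[
  \lim_{N\to\infty}\frac{\Phi(P\cap C_N)}{|C_N|}\,=\,
  \sum_Fc_F\prod_{i\leqslant m}\Bigl(1-\frac{|F\bmod\vG_i|}{b_i}\Bigr).
\]
By \eqref{eq:average}, this number is an upper bound for $\Phi(\mu)$. Letting
$m\to\infty$ gives (2).

Statement (3) follows from (2) because $\nu$ is faithful. Finally, let $\mu$
be a faithful maximiser. If $\Phi(Q')>\Phi(Q)$ for some $Q'\subseteq Q$, the
measure $\mu'$ from \eqref{eq:surgery} satisfies $\Phi(\mu')>\Phi(\mu)$ by
Lemma~\ref{lem:faithful}, which is impossible. So, (3) implies (1).
\end{proof}

\begin{lemma}\label{lem:dominate}
If $\Phi\in D_0(\XX)$ is monotone and $\Phi(F)>0$, one has
$M\Phi\geqslant N_F$ for some $M\in\NN$.
\end{lemma}

\begin{proof}
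Let $\Phi$ have range $r$, and put $M=|C_{r+\diam F}|$. In any shape $S$, a
greedy choice yields at least $N_F(S)/M$ translates of $F$ whose mutual
distances exceed $r$. Deleting all other points shows that
$\Phi(S)\geqslant\Phi(F)N_F(S)/M\geqslant N_F(S)/M$, and \eqref{eq:order}
applies.
\end{proof}

\section{Rigidity of the frequency group}\label{sec:rigid}

Let $\cB$ and $\cB'$ be regular families in the groups $G$ and $H$, which
need not have the same rank, and set $\XX=\XX_{\cB}$ and $\YY=\XX_{\cB'}$. A
group isomorphism $A\colon G\longrightarrow H$ with $A(\cB)=\cB'$ maps $\XX$
onto $\YY$. It induces the order isomorphism
$A_*\colon D(\XX)\longrightarrow D(\YY)$ with $A_*\one=\one$ and
$A_*N_F=N_{A(F)}$. We are going to show that there are no others. So, fix a
group isomorphism
\[
  \alpha\colon D(\XX)\longrightarrow D(\YY)
\]
such that $\alpha$ and $\alpha^{-1}$ are positive, and extend it
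$\RR$-linearly. We do not assume that $\alpha(\one)=\one$.

\begin{prop}\label{prop:unit}
One has $\alpha(\one)=\one$ and $\alpha\bigl(D_0(\XX)\bigr)=D_0(\YY)$.
Moreover, $\alpha$ and $\alpha^{-1}$ send monotone elements to monotone
elements.
\end{prop}

\begin{proof}
A positive homomorphism $D(\XX)\longrightarrow\RR$ defines an invariant,
finitely additive measure on the clopen sets, and is thus the evaluation at
a unique element of $\cM(\XX)$. Hence, there is a linear bijection
$\alpha^*\colon\cM(\YY)\longrightarrow\cM(\XX)$ with
$(\alpha u)(\mu)=u(\alpha^*\mu)$. In particular, the real extension of
$\alpha$ is positive.

A finite measure with integer values on all clopen sets is a finite sum of
Dirac measures. If it is invariant, it is a multiple of $\delta_{\es}$ by
Lemma~\ref{lem:basic}. So, $\alpha^*\delta_{\es}=\delta_{\es}$. This shows
that $\alpha\bigl(D_0(\XX)\bigr)=D_0(\YY)$, that $\alpha^*$ and its inverse
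preserve faithfulness, and that
\[
  \alpha(\one)\,=\,\one+\Psi\qquad\text{with }\Psi\in D_0(\YY).
\]

Let $\nu$ be the Mirsky measure of $\XX$, and let $\Phi\in D_0(\XX)$ be
monotone. By Proposition~\ref{prop:mono}, the function
$\Phi(\nu)\one-\Phi$ is non-negative and vanishes at a faithful measure. The
same then holds for its image, which is $\Phi(\nu)\one-\Phi^{\sharp}$ with
\begin{equation}\label{eq:sharp}
  \Phi^{\sharp}\,=\,\alpha\Phi-\Phi(\nu)\Psi .
\end{equation}
Again by Proposition~\ref{prop:mono}, $\Phi^{\sharp}$ is monotone. It remains
to prove that $\Psi=0$.

Fix $T\in\cP(\YY)$. On the clopen subsets $U$ of $[\{0\}]\subset\XX$, the map
$U\mapsto\bigl(\alpha\widehat{1_U}\bigr)(T)$ is additive, with values in
$\NN_0$ by \eqref{eq:order}. It is therefore a finite sum of Dirac measures.
Lemma~\ref{lem:basic} provides a finite admissible set $F\ni 0$ such that
$[F]$ contains none of their atoms, so $(\alpha N_F)(T)=0$. Now,
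\eqref{eq:sharp} gives
$0\leqslant N_F^{\sharp}(T)=-\nu[F]\,\Psi(T)$, with $\nu[F]>0$. As $T$ was
arbitrary, we get $\Psi\leqslant 0$.

By symmetry, $\alpha^{-1}(\one)=\one+\Psi'$ with $\Psi'\leqslant 0$. Applying
$\alpha$ gives $\Psi=-\alpha\Psi'\geqslant 0$, so $\Psi=0$.
\end{proof}

\begin{prop}\label{prop:theta}
There is an isomorphism $\theta\colon\cP(\XX)\longrightarrow\cP(\YY)$ of
partially ordered sets such that $(\alpha\Phi)(\theta S)=\Phi(S)$ for all
$\Phi\in D_0(\XX)$ and $S\in\cP(\XX)$.
\end{prop}

\begin{proof}
Let $e_S$ denote the evaluation at a shape $S$, as a homomorphism on $D_0$.
By unitriangularity, the $e_S$ are linearly independent. Fix
$T\in\cP(\YY)$. We first claim that the set
\[
  \cF\,=\,\{F\in\cP(\XX): (\alpha N_F)(T)\ne 0\}
\]
is finite. Let $F\in\cF$, so $(\alpha N_F)(T)>0$, and suppose that
$(\alpha^{-1}N_{F'})(F)\ne 0$ for some $F'\in\cP(\YY)$. Since
$\alpha^{-1}N_{F'}$ is monotone, Lemma~\ref{lem:dominate} gives
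$M\alpha^{-1}N_{F'}\geqslant N_F$ for some $M$. Then,
$MN_{F'}(T)\geqslant(\alpha N_F)(T)>0$, and $F'\preccurlyeq T$. So, the
linearly independent homomorphisms $e_F\circ\alpha^{-1}$ with $F\in\cF$
vanish on all basis elements of $D_0(\YY)$ except for the finitely many
$N_{F'}$ with $F'\preccurlyeq T$. This proves the claim.

Enlarge $\cF$ to a finite set that is downward closed. Unitriangularity then
gives integers $m_S$ with $e_T\circ\alpha=\sum_{S\in\cF}m_Se_S$. Let $R$
exceed the diameters of all shapes in $\cF$. By \eqref{eq:sum}, the
indicator of $U_{S,R}$ with $S\in\cF$ defines a non-negative element of
$D_0(\XX)$ that is $1$ at $S$ and $0$ at all other shapes in $\cF$. Hence,
$m_S\geqslant 0$.

Together with the same statement for $\alpha^{-1}$, this shows that
composition with $\alpha$ is an isomorphism between the free commutative
monoids generated by the $e_T$ and by the $e_S$. It must match their
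generators, which defines the bijection $\theta$. If $S\preccurlyeq Q$,
monotonicity gives
\[
  N_{\theta S}(\theta Q)\,=\,(\alpha^{-1}N_{\theta S})(Q)\,\geqslant\,
  (\alpha^{-1}N_{\theta S})(S)\,=\,1 ,
\]
so $\theta S\preccurlyeq\theta Q$. The converse follows by symmetry.
\end{proof}

Next, we reconstruct the lattice from the order on its shapes. The final
step is a variant of the familiar recovery of a finite set of reals from its
three-point subsets; compare \cite{RS}.

\begin{prop}\label{prop:linear}
For every order isomorphism $\theta\colon\cP(\XX)\longrightarrow\cP(\YY)$,
there is a unique group isomorphism $A\colon G\longrightarrow H$ such that
$\theta S=A(S)$ for all shapes $S$.
\end{prop}

\begin{proof}
The number of points of a shape is the largest size of a chain that ends in
it, so $\theta$ preserves this number. Shapes with three points are called
triangles, and the two-point shapes below them are their sides.\smallskip

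\textit{Step} 1: \textit{Two-point shapes}. Write $\cl{a}=\{\pm a\}$, and
identify $\cl{a}$ with the shape $\{0,a\}$ when $a\ne0$. Then, $\theta$
defines a bijection $\varphi\colon G/{\pm}\longrightarrow H/{\pm}$, where
$\varphi\cl{0}=\cl{0}$. We claim that $\varphi\cl{a}=\cl{u}$ and
$\varphi\cl{b}=\cl{v}$ imply
\begin{equation}\label{eq:two-valued}
  \{\varphi\cl{a+b},\varphi\cl{a-b}\}\,=\,\{\cl{u+v},\cl{u-v}\}.
\end{equation}
This is clear if $a=0$ or $b=0$, so assume otherwise. The triangles with only
two distinct sides are the progressions $\{0,c,2c\}$, with sides $\cl{c}$ and
$\cl{2c}$. The graph with the edges $\{\cl{c},\cl{2c}\}$ is a disjoint union
of one-sided infinite paths, and isomorphisms of such graphs preserve the
direction. Hence, $\varphi\cl{2a}=\cl{2u}$, which settles the case
$\cl{a}=\cl{b}$. If $\cl{a}\ne\cl{b}$, those of the two classes $\cl{a\pm b}$
that differ from $\cl{a}$ and $\cl{b}$ are precisely the third sides of the
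triangles with three distinct sides that include $\cl{a}$ and $\cl{b}$.
Further, $\cl{a}$ is one of the classes $\cl{a\pm b}$ if and only if
$\cl{b}=\cl{2a}$, and likewise with $a$ and $b$ interchanged. All these
properties are respected by $\varphi$, which proves \eqref{eq:two-valued}.

View $H$ as the group of linear forms in a polynomial ring over $\ZZ$, and
put $q(a)=u^2$, where $\varphi\cl{a}=\cl{u}$. Then, $q$ is even, and
$q(a+b)+q(a-b)=2q(a)+2q(b)$ by \eqref{eq:two-valued}. We now use the
polarisation argument of Jordan and von Neumann. Fix $c\ne 0$, let
$\varphi\cl{c}=\cl{w}$, and set $\beta(a)=q(a+c)-q(a-c)$. This function is
odd and satisfies $\beta(a+b)+\beta(a-b)=2\beta(a)$. Adding the same identity
with $a$ and $b$ interchanged shows that $\beta$ is additive. By
\eqref{eq:two-valued}, we have $\beta(a)=\pm 4uw$. So, $A(a)=\beta(a)/(4w)$
defines a homomorphism $G\longrightarrow H$ with
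$\cl{A(a)}=\varphi\cl{a}$. It is bijective because $\varphi$ is.

After replacing $\cB'$ by $A^{-1}(\cB')$, we may assume that $G=H$ and that
$\theta$ fixes all two-point shapes.\smallskip

\textit{Step} 2: \textit{Triangles}. Order $G$ lexicographically, and
describe a shape by the sequence of its positive consecutive gaps. The sum
of the gaps is its length. A triangle is determined by its sides up to
reversal, so $\theta(a,b)\in\{(a,b),(b,a)\}$. For $a\ne b$, put $s(a,b)=1$ in
the first case and $s(a,b)=-1$ in the second. Since $\theta$ is injective, we
have $s(a,b)=s(b,a)$.

Let $a\ne b$, and take $c\in\vL_4$ with $c>a+b$. By Fact~\ref{fact:add},
$Q=(a,b,c)$ is a shape of $\XX$. Its six positive differences $a$, $b$,
$a+b$, $c$, $b+c$ and $a+b+c$ are distinct, so each of them occurs exactly
once in $\theta Q$. Now, $\theta Q$ consists of the triangle $\theta(a,b)$
and a fourth point, whose differences to the other three are $c$, $b+c$ and
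$a+b+c$ up to sign. As $c>a+b$, it lies outside the interval spanned by the
triangle, and the gaps read from this point are $c,b,a$. Thus, $\theta Q$ is
$(a,b,c)$ or $(c,b,a)$. In either case, $\theta Q$ contains just one triangle
of length $a+b$ and one of length $b+c$, and we obtain $s(a,b)=s(b,c)$.

One $c$ can serve for any two values of $a$, so $s(a,b)$ only depends on $b$.
Being symmetric, $s$ is constant. Replacing $A$ by $-A$ if necessary, we may
assume that $\theta$ fixes all triangles.\smallskip

\textit{Step} 3: \textit{Arbitrary shapes}. Let $S$ have at least two points
and minimum $0$. Its length $t$ is the largest element with
$\{0,t\}\preccurlyeq S$, and
\[
  S\,=\,\{0,t\}\cup\{x: 0<x<t\text{ and }\{0,x,t\}\preccurlyeq S\}.
\]
Since $S$ and $\theta S$ lie above the same shapes with at most three points,
we get $\theta S=S$.

Finally, an automorphism of $G$ that fixes all two-point shapes is
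$\pm\id$, because $G$ is not the union of two proper subgroups. As $-\id$
reverses triangles, $A$ is unique.
\end{proof}

To recover the family $\cB$ itself, we look at the support of the
diffraction, in the spirit of \cite{BMP}.

\begin{lemma}\label{lem:family}
If $\cB$ and $\cB'$ are regular families in $G$ with
$\XX_{\cB}=\XX_{\cB'}$, one has $\cB=\cB'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mono}, $\nu[F]$ is the maximum of $\mu[F]$ over the
invariant probability measures, and thus only depends on the subshift. For
$t\in G$, Eq.~\eqref{eq:mirsky} gives
\[
  \log\nu[\{0,t\}]\,=\,\sum_i\log\Bigl(1-\frac{2}{b_i}\Bigr)
  +\sum_i\log\Bigl(\frac{b_i-1}{b_i-2}\Bigr)1_{\vG_i}(t),
\]
with uniform convergence. Let $\vG_i^{\perp}$ be the group of characters of
$G$ that are trivial on $\vG_i$. The mean of $\overline{\chi}\,1_{\vG_i}$
along the cubes $C_N$ is $1/b_i$ for $\chi\in\vG_i^{\perp}$, and $0$ for all
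other characters. So, the non-trivial characters at which the above function
has a non-zero Fourier--Bohr coefficient are those in
$\bigcup_i\vG_i^{\perp}$. By (B1), the sum of the groups $\vG_i^{\perp}$ is
direct. They are therefore precisely the maximal subgroups contained in
their union.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:rigid}
Let $\cB$ and $\cB'$ be regular families in $G$ and $H$. Every isomorphism
$\alpha\colon D(\XX_{\cB})\longrightarrow D(\XX_{\cB'})$ of ordered groups is
of the form $\alpha=A_*$, for a unique group isomorphism
$A\colon G\longrightarrow H$ with $A(\cB)=\cB'$.
\end{theorem}

\begin{proof}
Take $\theta$ from Proposition~\ref{prop:theta} and $A$ from
Proposition~\ref{prop:linear}. The subshifts $A(\XX)$ and $\YY$ contain the
same finite sets, so they are equal, and $A(\cB)=\cB'$ by
Lemma~\ref{lem:family}. For $\Phi\in D_0(\XX)$, the elements $\alpha\Phi$ and
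$A_*\Phi$ agree on all shapes, hence coincide, while $\alpha(\one)=\one$ by
Proposition~\ref{prop:unit}. Since $A_*$ determines the action of $A$ on
shapes, $A$ is unique.
\end{proof}

\section{Orbit equivalence}\label{sec:orbit}

We keep the notation $\XX=\XX_{\cB}$ and $\YY=\XX_{\cB'}$. An \emph{orbit
equivalence} is a homeomorphism $h\colon\XX\longrightarrow\YY$ that maps each
$G$-orbit onto an $H$-orbit. It is a \emph{conjugacy} if there is a group
isomorphism $A'\colon G\longrightarrow H$ with $h(S+g)=h(S)+A'(g)$ for all
$S$ and $g$. The conjugacies of $\XX$ with itself form its topological
normaliser.

\begin{theorem}\label{thm:orbit}
For every orbit equivalence $h\colon\XX\longrightarrow\YY$, there is a unique
group isomorphism $A\colon G\longrightarrow H$ such that $h(S)$ is a
translate of $A(S)$ for all finite $S\in\XX$. It satisfies $A(\cB)=\cB'$, and
$h$ and $A$ induce the same map $\cM(\XX)\longrightarrow\cM(\YY)$.
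\end{theorem}

\begin{proof}
For $t\in H$, the homeomorphism $S\mapsto h^{-1}(h(S)+t)$ keeps each point of
$\XX$ in its orbit. So, $\XX$ splits into countably many Borel sets on each
of which this map is a translation, and it preserves every
$\mu\in\cM(\XX)$. Hence, $h$ maps $\cM(\XX)$ into $\cM(\YY)$, and onto it by
symmetry. It follows that $\widehat{f\circ h}\mapsto\widehat{f}$ is a
well-defined order isomorphism $D(\XX)\longrightarrow D(\YY)$. By
Theorem~\ref{thm:rigid}, it equals $A_*$ for some $A$ with $A(\cB)=\cB'$.
This means that $\widehat{f\circ h}=\widehat{f\circ A}$ for all
$f\in C(\YY,\ZZ)$, which is the claim on measures.

By Lemma~\ref{lem:basic}, we have $h(\es)=\es$. Let $S\ne\es$ be finite, and
let $f$ be the indicator of a clopen neighbourhood of $h(S)$ that does not
contain $\es$. Then, \eqref{eq:sum} gives
\[
  \sum_{g\in G}f\bigl(A(S-g)\bigr)\,=\,\sum_{g\in G}f\bigl(h(S-g)\bigr)
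  \,\geqslant\,1 .
\]
So, $h(S)$ lies in the orbit closure of $A(S)$, which consists of $\es$ and
the translates of $A(S)$. Uniqueness follows from
Proposition~\ref{prop:linear}.
\end{proof}

The known description of the normaliser is a special case.

\begin{coro}\label{coro:normaliser}
Every conjugacy $h\colon\XX\longrightarrow\YY$ is of the form
$h(S)=A(S)+t$, with $t\in H$ and $A(\cB)=\cB'$.
\end{coro}

\begin{proof}
After composing with $A^{-1}$ and a translation, we may assume that
$\XX=\YY$, that $h(S)=S+t_S$ for finite $S$, and that $h(\{0\})=\{0\}$. Let
$h(S+g)=h(S)+A'(g)$, and let $S$ be finite with at least two points. By
Fact~\ref{fact:add}, $S\cup\{g\}$ is admissible for all $g$ in a coset of a
subgroup of finite index. By continuity and equivariance, $h$ is given by a
local rule, and $h(\es)=\es$. For all large $g$ in this coset, we thus have
$h(S\cup\{g\})=(S+t_S)\cup\{A'(g)\}$. This set is a translate of
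$S\cup\{g\}$, which forces $A'(g)=g+t_S$ for large $g$. Hence, $A'=\id$ and
$t_S=0$. As these sets $S$ are dense in $\XX$, we get $h=\id$.
\end{proof}

One might hope that Theorem~\ref{thm:orbit} extends to infinite sets $S$.
This is never the case.

\begin{prop}\label{prop:exotic}
There is an orbit equivalence $h\colon\XX\longrightarrow\XX$ that maps every
finite set to a translate of itself, but does not fix every orbit.
\end{prop}

\begin{proof}
Let $e$ be a basis vector of $G$. Recursively, choose $\tau_j\in\NN$ such
that $\tau_j\geqslant 10(d_{j-1}+j)$ and $t_j=\tau_je\in\vL_{2^j}$, where
$d_j=\tau_1+\dots+\tau_j$ and $d_0=0$. Set $Q_0=\{0\}$ and
$Q_j=Q_{j-1}\cup(Q_{j-1}+t_j)$. The union $Q_{\infty}$ of these sets meets at
most $2^s$ cosets of $\vG_i$, where $s$ is the largest integer with
$2^s<b_i$. So, it is admissible.

A \emph{$j$-block} of $S$ is a subset $g+Q_j$ whose distance from the rest of
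$S$ exceeds $2d_j$. Its first and second \emph{half} are $g+Q_{j-1}$ and
$g+t_j+Q_{j-1}$. Each half has diameter $d_{j-1}$, and distance at least
$\frac{9}{10}\tau_j$ from the rest of $S$. If a half lies within distance $j$
of the origin, it therefore equals $S\cap C_{\tau_j/2}$. In this case, put
$\epsilon_j(S)=1$ for a first half and $\epsilon_j(S)=-1$ for a second one.
Otherwise, put $\epsilon_j(S)=0$. This number only depends on
$S\cap C_{j+3d_j}$. The map $\gamma_j(S)=S-\epsilon_j(S)t_j$ is a continuous
involution, and $\gamma_j(S)$ agrees with $S$ on $C_{\tau_j/2}$.

We have $\epsilon_i\circ\gamma_j=\epsilon_i$ for $i\ne j$. For $i<j$, this
follows from $i+3d_i\leqslant\tau_j/2$. For $i>j$ and $\epsilon_j(S)\ne0$,
the points $0$ and $\epsilon_j(S)t_j$ lie within distance $j$ of the same
$j$-block. This block is either contained in one half of an $i$-block, or has
distance more than $2d_i$ from all $i$-blocks, and the claim holds in both
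cases. So, the $\gamma_j$ commute, and the involutions
\[
  h_m(S)\,=\,\gamma_m\cdots\gamma_1(S)\,=\,
  S-\sum_{j\leqslant m}\epsilon_j(S)t_j
\]
converge uniformly to a continuous involution $h$ of $\XX$.

If $y\in S$ and $j\geqslant|y|$, the number $\epsilon_j(S)$ just records
whether $y$ lies in a first half of a $j$-block, in a second half, or in
neither. Hence, $\epsilon_j(S+g)=\epsilon_j(S)$ for all large $j$, and
$h(S+g)$ is a translate of $h(S)$. Being an involution, $h$ is an orbit
equivalence. For finite $S$, almost all $\epsilon_j(S)$ vanish. In contrast,
$\epsilon_j(Q_{\infty})=1$ for all $j$, so that
$h_m(Q_{\infty})\supseteq Q_m-d_me=-Q_m$. Thus, $h(Q_{\infty})$ contains
$-Q_{\infty}$, and is not a translate of $Q_{\infty}\subseteq\NN_0e$.
\end{proof}

\begin{remark}\label{rem:borel}
Continuity is essential in Theorem~\ref{thm:orbit}. The orbit relation on
$\XX\setminus\{\es\}$ has infinite classes, and is hyperfinite by a theorem
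of Weiss; see \cite{JKL}. It has continuum many ergodic invariant probability
measures, as one sees from the independent thinnings of $\nu$. By
\cite[Thm.~9.1]{DJK}, any two Borel equivalence relations with these
properties are isomorphic. So, for any two regular families, there is a Borel
isomorphism $\XX\longrightarrow\YY$ that maps orbits onto orbits. \exend
\end{remark}

\section{Crossed products}\label{sec:cross}

Let $\fA=C(\XX)\rtimes G$ be the crossed product, generated by $C(\XX)$ and
unitaries $u_g$ with $u_gfu_g^*=f(\,\cdot+g)$, and let
$E\colon\fA\longrightarrow C(\XX)$ be the canonical conditional expectation.
Each $\mu\in\cM(\XX)$ defines the trace $\mu\circ E$. Pairing these traces
with $x\in K_0(\fA)$ gives a function $\rho(x)$ on $\cM(\XX)$. Explicitly,
for a projection $p\in M_m(\fA)$, we have
$\rho[p](\mu)=\int\tr E(p)\dd\mu$.

The following statement is of gap-labelling type; compare \cite{BBG} for the
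general theme. Here, the presence of finite configurations permits a direct
proof. We use the fact that the difference of two orthogonal projections has
an integer trace whenever it is of trace class \cite[Thm.~4.1]{ASS}.

\begin{prop}\label{prop:gap}
The image of $\rho$ is $D(\XX)$.
\end{prop}

\begin{proof}
Indicators of clopen sets are projections, so the image contains $D(\XX)$.
Conversely, let $p\in M_m(\fA)$ be a projection. Let $\fA_r$ be the span of
all $fu_g$ with $g\in C_r$ and $f(S)$ depending on $S\cap C_r$ only. Then,
$\fA_r\fA_s\subseteq\fA_{r+s}$, and $\bigcup_r\fA_r$ is a dense
$*$-subalgebra. Choose $r$ and a self-adjoint $q\in M_m(\fA_r)$ with
$\|q-p\|<\frac{1}{10}$. Then, $\|q-q^2\|\leqslant\frac{11}{100}$, and the
spectral projection of $q$ for the interval $(\frac12,\infty)$ is
\[
  \tfrac12+\bigl(q-\tfrac12\bigr)\sum_{j\geqslant 0}\binom{2j}{j}(q-q^2)^j .
\]
Its distance from $p$ is less than $1$, so it has the same class in $K_0$. We
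may thus assume that $p=\sum_{j\geqslant0}p_j$ with self-adjoint
$p_j\in M_m(\fA_{r_j})$, where $r_j=(2j+1)r$ and
$\|p_j\|\leqslant 2^{1-j}$. Put $f_j=\tr E(p_j)$ and $f=\sum_jf_j$. The real
function $f_j$ only depends on $S\cap C_{r_j}$, and
$\|f_j\|_{\infty}\leqslant m\,2^{1-j}$.

For $S\in\XX$, let $\pi_S$ be the representation of $\fA$ on $\ell^2(G)$ in
which $\psi\in C(\XX)$ acts by $\delta_x\mapsto\psi(S-x)\delta_x$, and $u_g$
by $\delta_x\mapsto\delta_{x+g}$. Extend it to matrices. Let $0\in S$ and
$S^{\circ}=S\setminus\{0\}$. The operator $\pi_S(p_j)-\pi_{S^{\circ}}(p_j)$
has its range in $\ell^2(C_{r_j})\otimes\CC^m$, so its trace norm is at most
$m|C_{r_j}|\,2^{2-j}$. This is summable. Hence,
$\pi_S(p)-\pi_{S^{\circ}}(p)$ is of trace class, and its trace
\[
  \Delta(S)\,=\,\sum_j\sum_{x\in C_{r_j}}
  \bigl(f_j(S-x)-f_j(S^{\circ}-x)\bigr)
\]
is an integer. The series converges uniformly, so $\Delta$ is continuous on
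the compact set $[\{0\}]$. Being integer-valued, it only depends on
$S\cap C_R$ for some $R$.

Set $\Phi_j=\widehat{f_j}-f_j(\es)\one$. For finite $S\in\XX$,
Eq.~\eqref{eq:sum} gives
\begin{equation}\label{eq:bound}
  |\Phi_j(S)|\,\leqslant\,m\,|C_{r_j}|\,2^{2-j}\,|S| .
\end{equation}
So, $\phi(S)=\sum_j\Phi_j(S)$ converges. This function is translation
invariant, with $\phi(\es)=0$ and
$\phi(S)-\phi(S\setminus\{y\})=\Delta(S-y)$ for $y\in S$. In particular, it
takes integer values. Consider its M\"obius coefficients
$c_F=\sum_{T\subseteq F}(-1)^{|F\setminus T|}\phi(T)$. If $y,z\in F$ satisfy
$|y-z|>R$, then $c_F$ is a signed sum of the terms
\[
  \Delta\bigl((T\cup\{y,z\})-y\bigr)-\Delta\bigl((T\cup\{y\})-y\bigr)
  \qquad\text{with }T\subseteq F\setminus\{y,z\},
\]
all of which vanish. So, $\Phi=\sum_{F\in\cP(\XX)}c_FN_F$ lies in $D_0(\XX)$,
and $\Phi(S)=\phi(S)$ for all shapes $S$. By \eqref{eq:average},
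\eqref{eq:bound} and dominated convergence, we get
\[
  \Phi(\mu)\,=\,\sum_j\Phi_j(\mu)\,=\,\int f\dd\mu-f(\es)\,\mu(\XX)
  \qquad\text{for all }\mu\in\cM(\XX).
\]
Finally, evaluation at the fixed point $\es$ maps $p$ to a matrix-valued
projection over the dual torus of $G$, and $f(\es)$ is its constant rank.
Thus, $\rho[p]=f(\es)\one+\Phi\in D(\XX)$.
\end{proof}

\begin{theorem}\label{thm:cross}
Every group isomorphism
$K_0\bigl(C(\XX)\rtimes G\bigr)\longrightarrow K_0\bigl(C(\YY)\rtimes H\bigr)$
that maps the positive cone onto the positive cone descends, via $\rho$, to
the map $A_*$ for a unique group isomorphism $A\colon G\longrightarrow H$
with $A(\cB)=\cB'$.
\end{theorem}

\begin{proof}
For a unital exact $C^*$-algebra, every positive homomorphism from $K_0$ to
$\RR$ is induced by a bounded positive trace, by results of Blackadar and
R{\o}rdam \cite{BR} and of Haagerup \cite{Haa}. This applies to the nuclear
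algebra $\fA$. Such a trace restricts to some $\mu\in\cM(\XX)$, and its
average over the dual action is $\mu\circ E$. As the dual group of $G$ is
path connected, it acts trivially on $K_0(\fA)$, so both traces induce the
same homomorphism.

The positive homomorphisms on $K_0(\fA)$ are thus precisely the maps
$x\mapsto\rho(x)(\mu)$. By Proposition~\ref{prop:gap}, $D(\XX)$ is the
quotient of $K_0(\fA)$ by their common kernel, with the order that they
define. The given isomorphism therefore descends to an order isomorphism
$D(\XX)\longrightarrow D(\YY)$, and Theorem~\ref{thm:rigid} applies.
\end{proof}

\section{General number fields}\label{sec:fields}

It remains to identify the linear maps that occur for the $k$-free shifts.
The following lemma is a consequence of \cite[Thm.~1.2]{GK}. For
completeness, we include a short version of the argument given there, which
uses completely split primes.

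\begin{lemma}\label{lem:fields}
A group isomorphism $A\colon\cO_K\longrightarrow\cO_L$ satisfies
$A(\cB_{K,k})=\cB_{L,\ell}$ if and only if $k=\ell$ and
$A(x)=\varepsilon\,\sigma(x)$, with $\varepsilon\in\cO_L^{\times}$ and a
field isomorphism $\sigma\colon K\longrightarrow L$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $p$ be one of the
infinitely many rational primes that split completely in $K$ and in $L$. Let
$\fp$ lie over $p$, and write $A(\fp^k)=\fq^{\ell}$. Comparing indices shows
that $\fq$ lies over $p$ and that $k=\ell$. Further,
$A(\fp)=A(\fp^k+p\,\cO_K)=\fq^k+p\,\cO_L=\fq$. The two additive maps
$x\mapsto x\bmod\fp$ and $x\mapsto A(x)\bmod\fq$ onto $\ZZ/p\ZZ$ thus have
the same kernel, and are proportional. This gives
\[
  A(1)A(xy)\,\equiv\,A(x)A(y)\bmod\fq\qquad\text{for all }x,y\in\cO_K .
\]
As this holds for infinitely many $\fq$, both sides are equal. So, $A/A(1)$
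extends to a field isomorphism $\sigma$, and $A(1)$ is a unit because
$\cO_L=A(\cO_K)=A(1)\,\cO_L$.
\end{proof}

\begin{theorem}\label{thm:class}
For number fields $K,L$ and integers $k,\ell\geqslant 2$, the following
statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item $K\simeq L$ and $k=\ell$.
\item The shifts $\XX_{K,k}$ and $\XX_{L,\ell}$ are conjugate.
\item The shifts $\XX_{K,k}$ and $\XX_{L,\ell}$ are orbit equivalent.
\item The $C^*$-algebras $C(\XX_{K,k})\rtimes\cO_K$ and
$C(\XX_{L,\ell})\rtimes\cO_L$ are isomorphic.
\item These $C^*$-algebras are stably isomorphic.
\item Their $K_0$-groups are isomorphic as ordered groups.
\item $D(\XX_{K,k})$ and $D(\XX_{L,\ell})$ are isomorphic as ordered groups.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and
$(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)$ are clear. Each of (3) and
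(6) implies (7), by Theorems~\ref{thm:orbit} and \ref{thm:cross}. Finally,
(7) implies (1) by Fact~\ref{fact:adm}, Theorem~\ref{thm:rigid} and
Lemma~\ref{lem:fields}.
\end{proof}

The equivalence of (1) and (2) is the conjugacy classification of
\cite[Thm.~1.4]{GK}. Note that Theorem~\ref{thm:class} also separates
non-isomorphic fields with the same Dedekind zeta function, whose shifts
share the entropy $\log(2)/\zeta_K(k)$. Combining Lemma~\ref{lem:fields} with
Theorems~\ref{thm:rigid}, \ref{thm:orbit} and \ref{thm:cross} and with
Corollary~\ref{coro:normaliser}, we obtain the corresponding result on
symmetries.

\begin{theorem}\label{thm:sym}
Let $K$ be a number field, let $k\geqslant 2$, and put $\XX=\XX_{K,k}$. Then,
the automorphism group of the ordered group $D(\XX)$ is
$\cO_K^{\times}\rtimes\Aut(K)$. The natural homomorphisms to this group from
the group of orbit equivalences of\/ $\XX$ and from
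$\Aut\bigl(C(\XX)\rtimes\cO_K\bigr)$ are split surjections.

For each orbit equivalence $h$ of\/ $\XX$, there are unique
$\varepsilon\in\cO_K^{\times}$ and $\sigma\in\Aut(K)$ such that $h(S)$ is a
translate of $\varepsilon\,\sigma(S)$ for every finite $S\in\XX$, and $h$
acts on all invariant measures as $S\mapsto\varepsilon\,\sigma(S)$ does. If
$h$ lies in the normaliser, there is a $t\in\cO_K$ with
$h(S)=\varepsilon\,\sigma(S)+t$ for all $S\in\XX$. \qed
\end{theorem}

The general theorems apply equally to the visible points of $\ZZ^n$ with
$n\geqslant 2$, where the automorphism group of the frequency group is
$\GL(n,\ZZ)$. For instance, the shift of visible points of $\ZZ^2$ and that
of the square-free Gaussian integers, which were compared in \cite{BBN}, are
not orbit equivalent, and their crossed products are not stably isomorphic.
Indeed, only the first of the two families contains a lattice of index $9$.

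Two questions are left open. Since we only deal with invertible maps, the
absence of factors proved in \cite{GK} is not a consequence of our results,
and we do not know whether it has an analogue for continuous surjections
that merely send orbits onto orbits. Also, Proposition~\ref{prop:exotic}
shows that the orbit equivalences acting trivially on $D(\XX)$ need not fix
every orbit, and it would be interesting to describe the group that they
form.

\end{document}
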